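\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Vt}{\widetilde V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Fusion products for multiples of the highest short root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B10, 14M15}
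\keywords{current algebras, fusion products, fermionic formulas, affine Grassmannian}

\begin{abstract}
We prove the conjecture of B. Feigin and S. Loktev on fusion products for any number of irreducible modules whose highest weights are arbitrary multiples of the highest short root of a simple Lie algebra of type $A$, $B$, $C$, $F$ or $G$. These fusion products are independent of the evaluation parameters and associative. We realize them on towers of hyperplane sections of convolution varieties. This expresses their graded characters as alternating sums of fermionic formulas and gives surjections between them along the dominance order.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The fusion product is a graded version of the tensor product of representations of a complex simple Lie algebra $\g$. It was introduced by B. Feigin and S. Loktev \cite{FL}. One places the factors at distinct points $z_1,\ldots,z_m$ of the complex line, regards their tensor product as a cyclic module over the current algebra $\g[t]$, and passes to the associated graded module for the filtration by degree in $t$. Feigin and Loktev conjectured that the result does not depend on the points and that the operation is associative. Even for irreducible factors these statements are known only for special families; see the recent accounts \cite{Du,KM}.

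The conjecture holds for irreducible $\mathfrak{sl}_2$-modules \cite{FL,FF1,CV}. In higher rank, independence of the points is known for fundamental Weyl modules and for Demazure modules of a common level \cite{CL,FoL,N1}, and for arbitrary Kirillov--Reshetikhin modules \cite{AK,DFK,N3}. In the last case the graded multiplicities are given by the fermionic formula of \cite{HKOTY}. These results cover arbitrary multiples of a cominuscule fundamental weight, since the corresponding Kirillov--Reshetikhin modules are irreducible over $\g$; see also \cite{N2}. Other results on irreducible factors concern products of two modules \cite{BK,Fo} or special products in which all factors but one are equal \cite{KL}.

In this paper we treat a family in which both the number of factors and their sizes are arbitrary, and the factors are in general not Kirillov--Reshetikhin modules. Let $\g$ be of type $A$, $B$, $C$, $F$ or $G$, and let $\theta$ be its highest short root (the highest root in type $A$). The algebra $\g$ is contained in a simply laced semisimple Lie algebra $\gt$ with a minuscule module $\Vt(\omega)$ that contains $V(\theta)$; see Subsection \ref{ss:hyp}. For $\bb\in\ZZ^m$ put
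$$
\Vt(\bb)=\Vt(b_1\omega)*\cdots*\Vt(b_m\omega),
$$
with $\Vt(\bb)=0$ if some $b_i$ is negative. This is a fusion product of Kirillov--Reshetikhin modules for $\gt$, or in type $A$ an outer tensor product of two such fusion products. For $S\subset\{1,\ldots,m\}$ let $e_S\in\{0,1\}^m$ be the indicator vector of $S$.

\begin{mainthm}
Let $\ba=(a_1\geqslant\cdots\geqslant a_m\geqslant0)$ be a sequence of integers.
\begin{enumerate}
\item The graded $\g[t]$-module $V(\ba)=V(a_1\theta)*\cdots*V(a_m\theta)$ does not depend on the evaluation parameters. Every iterated fusion product of the same factors is isomorphic to it.
\item $V(\ba)$ is the $\g[t]$-submodule of $\Vt(\ba)$ generated by the cyclic vector.
\item If a partition $\bb$ with at most $m$ parts dominates $\ba$, then $V(\bb)$ is a graded quotient of $V(\ba)$.
\item The graded $\g$-characters satisfy
$$
\ch_q V(\ba)=\sum_{S\subset\{1,\ldots,m\}}(-1)^{|S|}\,q^{\sum_{j\in S}(j-1)}\,\ch_q\Vt(\ba-e_S).
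$$
\end{enumerate}
\end{mainthm}

For $\mathfrak{sl}_2$ and in type $B$, independence of the parameters is contained in the results quoted above, and type $G_2$ reduces at once to type $B_3$. The essential new cases are $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ with $n\geqslant3$, and $F_4$. We do not settle the conjecture for general highest weights, nor for the highest root in types $D$ and $E$.

Now we outline the proof. Geometric models of fusion products go back to B. Feigin and E. Feigin \cite{FF2} for $\mathfrak{sl}_2$. I. Dumanski, E. Feigin and M. Finkelberg \cite{DF,DFF} reduced the conjecture to the freeness of a global module over the ring of the parameters, and Dumanski \cite{Du} studied such modules through convolution varieties in the affine Grassmannian. We work in this framework. Outside type $G_2$, the highest weight orbit $X\subset\PP(V(\theta))$ is a hyperplane section of the minuscule variety $\Xt\subset\PP(\Vt(\omega))$. The convolution family degenerates $\Xt^m$ to a tower of $\Xt$-bundles. Inside it we construct a degeneration of $X^m$ by imposing one equation at each step.

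Two facts about the special fibre are needed. First, it is integral and the current group of $\g$ has a dense orbit in it. This follows from a dimension count which keeps track of one pole order. Second, the relevant line bundle has no higher cohomology. The equations produce line bundles on the convolution variety which are not nef. We move them into the nef cone by transpositions that preserve cohomology. This step adapts the reflection argument of M. Demazure \cite{De}, in the form used by B. Broer \cite{Br} for cotangent bundles of flag varieties.

\section{Preliminaries}

\subsection{Fusion products and global modules}\label{ss:fus}
In this subsection $\g$ is any semisimple Lie algebra. Give $t$ degree $1$. A $\g[t]$-module $N$ with a cyclic vector $v$ is filtered by the subspaces $U(\g[t])_{\leqslant k}\,v$, and $\gr N$ denotes the associated graded module. For $c\in\CC$ let $N^c$ be the pullback of $N$ along $t\mapsto t+c$.

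Let $N_1,\ldots,N_r$ be finite-dimensional graded cyclic modules and let $c_1,\ldots,c_r$ be distinct. Then $N_1^{c_1}\otimes\cdots\otimes N_r^{c_r}$ is generated by the product of the cyclic vectors \cite{FL}. The \emph{fusion product} $N_1*\cdots*N_r$ is its associated graded module. An irreducible $\g$-module $V(\lambda)$ is regarded as a $\g[t]$-module on which $t\g[t]$ acts by zero, with a highest weight vector as the cyclic vector.

Fix a dominant weight $\lambda$ and let $R=\CC[z_1,\ldots,z_m]$, with $\deg z_i=1$. For $\ba\in\ZZ_{\geqslant0}^m$ let $x\otimes t^k$ act on $R\otimes V(a_1\lambda)\otimes\cdots\otimes V(a_m\lambda)$ by $\sum_i z_i^k x^{(i)}$. The \emph{global module} is
$$
M(\ba)=R\cdot U(\g[t])\,v,
$$
where $v$ is the product of the highest weight vectors. It is graded, and its rank over $R$ is $\prod_i\dim V(a_i\lambda)$. Write $M(\ba)_z$ for its fibre at $z\in\Af^m$. We include a proof of the following known criterion (cf. \cite{DF,DFF}).

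\begin{lem}\label{lem:crit}
Suppose that $M(\ba)$ is free over $R$ for all $m$ and $\ba$. Then every fusion product of $V(a_1\lambda),\ldots,V(a_m\lambda)$, iterated or not, is isomorphic to $M(\ba)_0$.
\end{lem}

\begin{proof}
Fix $z\in\Af^m$ and let $N=M(\ba)\otimes_R\CC[s]$ be the pullback along $s\mapsto sz$. This is a graded free $\CC[s]$-module with $N/(s-1)N=M(\ba)_z$. Its component of degree $k$ is $\sum_i s^iU(\g[t])_{k-i}v$, which maps isomorphically onto the $k$-th step of the filtration of $M(\ba)_z$. Hence
\begin{equation}\label{eq:gr}
\gr M(\ba)_z\cong N/sN=M(\ba)_0.
\end{equation}

Now divide the factors into groups $\ba^{1},\ldots,\ba^{r}$, and let $z$ take distinct values $c_1,\ldots,c_r$ on these groups. The inclusion $M(\ba)\subset\bigotimes_k M(\ba^k)$ specializes to a map
$$
M(\ba)_z\longrightarrow\bigotimes_{k}\big(M(\ba^k)_0\big)^{c_k}.
$$
It sends the cyclic vector to the cyclic vector, and both sides have the same dimension. So it is an isomorphism, and \eqref{eq:gr} gives $M(\ba^1)_0*\cdots*M(\ba^r)_0\cong M(\ba)_0$. The lemma follows by induction on the depth of the bracketing.
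\end{proof}

\subsection{Hyperplane sections of minuscule varieties}\label{ss:hyp}
Consider the following embeddings $\g\subset\gt$, the first of which is diagonal. Here $W=\Vt(\omega)$ is a minuscule $\gt$-module and $\Xt\subset\PP(W)$ is the orbit of the highest weight line.
$$
\begin{array}{c|c|c|c}
\g&\gt&W&\Xt\\ \hline
\mathfrak{sl}_n&\mathfrak{sl}_n\oplus\mathfrak{sl}_n&\CC^n\otimes(\CC^n)^*&\PP^{n-1}\times\PP^{n-1}\\
\mathfrak{so}_{2n+1}&\mathfrak{so}_{2n+2}&\CC^{2n+2}&\text{quadric of dimension }2n\\
\mathfrak{sp}_{2n}&\mathfrak{sl}_{2n}&\bigwedge^2\CC^{2n}&\mathrm{Gr}(2,2n)\\
F_4&E_6&\CC^{27}&\text{Cayley plane}
\end{array}
$$
Throughout, $n\geqslant2$. In type $G_2$ we use $\g\subset\mathfrak{so}_7\subset\gt=\mathfrak{so}_8$. We exclude this type until the end of the proof of Theorem \ref{thm:main}.

We recall some classical facts (cf. \cite{LM}). Let $G$ be the simply connected group of $\g$. As a $\g$-module, $W=V(\theta)\oplus\CC$. Let $\varphi$ be a nonzero invariant linear form on $W$. The hyperplane $\varphi=0$ meets $\Xt$ transversally, and the intersection $X$ is the closed $G$-orbit in $\PP(V(\theta))$. Put $d=\dim\Xt$. The anticanonical bundle of $\Xt$ is $\Oc(h)$ for an integer $h$ with $2\leqslant h\leqslant d+1$.

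Choose the Borel subalgebra of $\gt$ so that a highest weight vector $w_0$ of $V(\theta)$ is also highest for $\gt$. The coweight corresponding to $\omega$ defines gradings
$$
\gt=\gt_{-1}\oplus\gt_0\oplus\gt_1,\qquad W=W_0\oplus W_1\oplus W_2,
$$
with $\gt_iW_k\subset W_{k-i}$. Here $W_0=\CC w_0$, its stabilizer is $\widetilde{\mathfrak p}=\gt_0\oplus\gt_1$, and $W_0\oplus W_1$ is the tangent space at $w_0$ to the cone over $\Xt$.

\begin{lem}\label{lem:hyp}
Let $Z$ be the section of $\Xt$ by a nonzero linear form $\psi$.
\begin{enumerate}
\item $Z$ is reduced. It is irreducible unless $\Xt=\PP^{n-1}\times\PP^{n-1}$ and $\psi$ has rank one.
\item The pair $(\Xt,\frac12Z)$ is Kawamata log terminal.
\item The singular locus of $Z$ has codimension at least $2$ in $\Xt$, and at least $3$ if $Z$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Either $\Oc(1)$ generates the Picard group of $\Xt$, or it is $\Oc(1,1)$ on a product of projective spaces. This gives (1).

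The variety $\Xt$ is covered by translates of the affine space $\exp(\gt_{-1})W_0$. On each of them $\psi$ is a polynomial of degree at most $2$, because $\gt_{-1}^3W=0$. In affine coordinates centred at a singular point, the equation of $Z$ is therefore a quadratic form. Its rank is at least $2$ since $Z$ is reduced, and at least $3$ if $Z$ is irreducible. This proves (3). A quadratic form of rank at least $2$ has log canonical threshold $1$, which proves (2).
\end{proof}

\subsection{The vanishing theorem}
We use the Kawamata--Viehweg theorem in the following form \cite[\S1-2]{KMM}.

\begin{thm}\label{thm:KV}
Let $\pi\colon Z\to Z'$ be a projective morphism with $Z$ smooth, and let $\Delta$ be an effective $\mathbb Q$-divisor such that $(Z,\Delta)$ is Kawamata log terminal. If $L$ is a line bundle and $L-K_Z-\Delta$ is $\pi$-nef and $\pi$-big, then $R^i\pi_*L=0$ for $i>0$.
\end{thm}

If $\pi$ is birational, the condition of being $\pi$-big holds automatically.

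\section{Towers of hyperplane sections}

\subsection{The convolution family}\label{ss:conv}
We refer to \cite{MV} for the basic facts on affine Grassmannians and convolution. Let $\widehat G\subset GL(W)$ be the connected reductive group with Lie algebra $\gt\oplus\CC\,\mathrm{id}$. Let $\mu(s)\in\widehat G$ act on $W_0,W_1,W_2$ by $s^{-2},s^{-1},1$ respectively. This cocharacter is minuscule.

Denote by $C\to\Af^m$ the variety of chains $\Fc_0,\Fc_1,\ldots,\Fc_m$ of $\widehat G$-bundles on the line with coordinate $t$, where $\Fc_0$ is trivial and $\Fc_j$ is a modification of $\Fc_{j-1}$ of type $\mu$ at $z_j$. The sections of the associated vector bundles with fibre $W$ form a chain of lattices
$$
W[t]=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_m\subset W(t).
$$
Since $\mu$ is minuscule, the choices of $\Fc_j$ for a given $\Fc_{j-1}$ are the points $x$ of a copy of $\Xt$ in $\PP(\Lambda_{j-1}/(t-z_j)\Lambda_{j-1})$. In a trivialization of $\Fc_{j-1}$ near $z_j$ in which $x=W_0$, the lattice $\Lambda_j$ is spanned by
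\begin{equation}\label{eq:mod}
(t-z_j)^{-2}W_0,\qquad(t-z_j)^{-1}W_1,\qquad W_2.
\end{equation}
Thus $C$ is a tower of $\Xt$-bundles, smooth and projective over $\Af^m$. Write $C^{j}$ for its $j$-th floor. Let $H_j$ be the dual of the tautological line bundle of the $j$-th step, and put
$$
L_\bb=H_1^{b_1}\otimes\cdots\otimes H_m^{b_m}\qquad\text{for }\bb\in\ZZ^m.
$$
The group $\widehat G[t]$ acts on $C$ and on these bundles.

Let $Q_j=(t-z_1)\cdots(t-z_j)$. The lattices $\Lambda_j=\mu(Q_j)\Lambda_0$ define the \emph{base section} of $C$. Along it $H_j^{-1}$ is trivialized by $Q_{j-1}^{-2}w_0$. The group $\CC^\times$ acts by rescaling $t,z_1,\ldots,z_m$. We normalize its action on $H_j$ so that this trivialization has degree zero. Fibres over $0\in\Af^m$ are marked by the subscript $0$, and the value of the base section at $0$ is called the \emph{base point}. The stabilizer of the base point of $C_0^j$ in $\gt[t]$ is
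\begin{equation}\label{eq:stab}
\widetilde{\mathfrak p}[t]+t^j\,\gt[t].
\end{equation}

We write numerical classes additively and denote numerical equivalence by $\equiv$.

\begin{lem}\label{lem:num}
On $C_0$ we have
$$
-K\equiv h(H_1+\cdots+H_m),\qquad \det(\Lambda_j/\Lambda_{j-1})\equiv-(d+2-h)H_j.
$$
The classes $H_1+\cdots+H_j$ are nef, and $H_1+\cdots+H_m$ is big.
\end{lem}

\begin{proof}
By \eqref{eq:mod}, the bundles $\Lambda_{j-1}/t\Lambda_{j-1}$ and $\Lambda_j/t\Lambda_j$ have filtrations with the same three quotients, corresponding to $W_0,W_1,W_2$. Hence all the bundles $\det(\Lambda_j/t\Lambda_j)$ are trivial. The first two quotients are $H_j^{-1}$ and $H_j^{-1}\otimes T_j$, where $T_j$ is the relative tangent bundle of the $j$-th step.

The line bundle $\det T_j\otimes H_j^{-h}$ is associated with the fibre of $\Fc_{j-1}$ at $t=0$ by a character of $\widehat G$. Every such character is a rational multiple of the determinant of $W$. So $\det T_j\equiv hH_j$, which gives the first formula. The bundle $\Lambda_j/\Lambda_{j-1}$ is filtered with quotients $H_j^{-1}$, $H_j^{-1}$ and $H_j^{-1}\otimes T_j$, which gives the second.

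Consequently $H_1+\cdots+H_j$ is numerically a positive multiple of $\det(\Lambda_j/\Lambda_0)^{-1}$. This is the pullback of the Pl\"ucker bundle from a Grassmannian of subspaces of $t^{-2j}\Lambda_0/\Lambda_0$, so it is nef. For $j=m$ the map to this Grassmannian is the convolution map, which is birational onto the Schubert variety of type $m\mu$. So the last class is big.
\end{proof}

Let $1\leqslant j<m$. On $C_0$ there is a surjection
$$
\Lambda_j/t\Lambda_j\longrightarrow\Lambda_j/(\Lambda_j\cap t^{-1}\Lambda_{j-1})\cong H_j^{-1}.
$$
Its restriction to the line $H_{j+1}^{-1}$ is a $\widehat G[t]$-invariant section
\begin{equation}\label{eq:delta}
\delta_j\in H^0(C_0,H_{j+1}\otimes H_j^{-1}).
\end{equation}
This section is homogeneous and does not vanish at the base point, so it has degree zero. Its divisor $D_j$ is the pullback of a locally trivial family of hyperplane sections of the $(j+1)$-st step. By Lemma \ref{lem:hyp}, $D_j$ is reduced and $(C_0,\frac12D_j)$ is Kawamata log terminal.

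\subsection{Almost dominant line bundles}
Call $\bb\in\ZZ^m$ \emph{almost dominant} if $b_i\geqslant-1$ for all $i$ and $b_i\geqslant b_k-1$ for all $i<k$. Let $\bb^+$ be the nonincreasing rearrangement of $\bb$.

\begin{lem}\label{lem:van}
If $\bb$ is almost dominant, then $H^i(C_0,L_\bb)=0$ for $i>0$, and there is an isomorphism $H^0(C_0,L_{\bb^+})\cong H^0(C_0,L_\bb)$ of graded $\gt[t]$-modules.
\end{lem}

\begin{proof}
If $\bb=\bb^+$, then $L_\bb-K\equiv\sum_j(b_j+h)H_j$ has nonincreasing positive coefficients. It is nef and big by Lemma \ref{lem:num}, and Theorem \ref{thm:KV} applies.

Otherwise $b_{j+1}=b_j+1$ for some $j$. Let $\bb'$ be obtained by exchanging these two entries. It is almost dominant, it has fewer pairs $i<k$ with $b'_i<b'_k$, and $L_{\bb'}=L_\bb(-D_j)$. By induction it suffices to show that $\delta_j\colon L_{\bb'}\to L_\bb$ induces isomorphisms in cohomology.

Let $\pi$ be the map which forgets $\Fc_j$, taken onto its image. It is locally a smooth base change of the convolution map onto the Schubert variety of type $2\mu$. In particular it is birational. On $D_j$ we have $t^2\Lambda_{j+1}\subset t^{-1}\Lambda_{j-1}$, so the relative position of $\Fc_{j-1}$ and $\Fc_{j+1}$ is not $2\mu$. The complement of the open orbit in a spherical Schubert variety has codimension at least $2$. Hence every component of $D_j$ is covered by curves contracted by $\pi$.

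On a contracted curve $H_j$ has positive degree, and $H_i$ has degree zero for $i\ne j,j+1$. The class $H_j+H_{j+1}$ also has degree zero, by Lemma \ref{lem:num}, because $\Lambda_{j+1}/\Lambda_{j-1}$ is constant there. Thus, relative to $\pi$,
$$
K\equiv0,\qquad L_{\bb'}\equiv H_j,\qquad L_\bb\equiv-H_j\equiv\tfrac12D_j.
$$
Theorem \ref{thm:KV}, with $\Delta=0$ and $\Delta=\frac12D_j$ respectively, gives
$$
R^i\pi_*L_{\bb'}=R^i\pi_*L_\bb=0\qquad\text{for }i>0.
$$
Finally, $\pi_*(L_\bb|_{D_j})=0$, since $D_j$ is reduced and is covered by contracted curves on which $L_\bb$ has negative degree. Therefore $\delta_j$ identifies $\pi_*L_{\bb'}$ with $\pi_*L_\bb$, and the Leray spectral sequence finishes the proof.
\end{proof}

\subsection{The degeneration of $X^m$}
We define closed subschemes $Y^j\subset C^j$ on which
\begin{equation}\label{eq:reg}
Q_j\,\varphi(\Lambda_j)\subset\Oc[t].
\end{equation}
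Put $Y^0=\Af^m$, and suppose that $Y^{j-1}$ has been defined. The form $Q_{j-1}\varphi$ induces a linear form on $\Lambda_{j-1}/(t-z_j)\Lambda_{j-1}$. Its restriction to the tautological line is a section $s_j$ of $H_j$ on the preimage of $Y^{j-1}$ in $C^j$. Let $Y^j$ be the zero scheme of $s_j$. By \eqref{eq:mod}, condition \eqref{eq:reg} holds on $Y^j$. Set $Y=Y^m$.

These schemes are stable under $G[t]$ and $\CC^\times$. They contain the base section, since $\varphi(w_0)=0$. Locally $Y^j$ is cut out in $C^j$ by $j$ equations. So every irreducible component of every fibre of $Y^j$ has dimension at least $j(d-1)$.

Let $O^j\subset Y^j_0$ be the $G[t]$-orbit of the base point. The action factors through a connected algebraic group $G(\CC[t]/t^N)$. By \eqref{eq:stab}, the stabilizer has Lie algebra $(\widetilde{\mathfrak p}\cap\g)[t]+t^j\g[t]$. Hence
\begin{equation}\label{eq:dimO}
\dim O^j=j\dim X=j(d-1).
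\end{equation}

\begin{thm}\label{thm:int}
The scheme $Y_0^j$ is integral of dimension $j(d-1)$, and $O^j$ is open and dense in it. The morphism $Y\to\Af^m$ is flat.
\end{thm}

\begin{proof}
For a closed point $y\in Y_0^j$ define $e(y)\geqslant0$ by $t^j\varphi(\Lambda_j)=t^{e(y)}\CC[t]$. We prove the first assertion by induction on $j$, together with the estimate
\begin{equation}\label{eq:est}
\dim\{y\in Y^j_0\setminus O^j\mid e(y)=e\}\leqslant j(d-1)-e-1\qquad\text{for all }e\geqslant0.
\end{equation}
Empty sets have dimension $-\infty$, so the case $j=0$ is trivial.

Let $y\in Y_0^j$. The reduction of $t^{j-e(y)}\varphi$ is a nonzero linear form on $\Lambda_j/t\Lambda_j$. It defines a hyperplane section $Z_y$ of the fibre $\Xt$ of $C_0^{j+1}$ over $y$. For $x$ in this fibre we have $\Lambda_j\subset\Lambda_{j+1}\subset t^{-2}\Lambda_j$. So in passing from $\Lambda_j$ to $\Lambda_{j+1}$ the order of the pole of $\varphi$ increases by some $\kappa\in\{0,1,2\}$. If $x\in Y_0^{j+1}$, then
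$$
e(x)=e(y)+1-\kappa.
$$
By \eqref{eq:mod}, $\kappa\leqslant1$ forces $x\in Z_y$. If $\kappa=0$, the linear form vanishes on the whole tangent space at $x$ to the cone over $\Xt$, so $x$ is a singular point of $Z_y$. By Lemma \ref{lem:hyp}, the points $x$ with a given $\kappa$ form a set of dimension at most $d-2+\kappa$.

Consider first the points of $Y_0^{j+1}$ over $Y_0^j\setminus O^j$. By \eqref{eq:est}, those with given values of $e(y)$ and $\kappa$ form a set of dimension at most
\begin{equation}\label{eq:est2}
j(d-1)-e(y)-1+(d-2+\kappa)=(j+1)(d-1)-e(x)-1.
\end{equation}
In particular they contain no irreducible component of $Y_0^{j+1}$.

Next, let $y$ be the base point, and identify $\Lambda_j/t\Lambda_j$ with $W$ by means of $\mu(t^j)$. For $j=0$ the reduction of $t^j\varphi$ is $\varphi$. For $j\geqslant1$ it equals $\varphi$ on $W_1$ and vanishes on $W_0\oplus W_2$. It is nonzero by transversality, so $e(y)=0$. In type $A$, with $w_0$ the matrix unit $E_{1n}$, it is the trace or the form $x_{11}+x_{nn}$, and so has rank at least $2$. Thus $Z_y$ is integral in all cases, by Lemma \ref{lem:hyp}.

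Over $O^j$, the scheme $Y_0^{j+1}$ is therefore a homogeneous bundle with integral fibre $Z_y$. This open part is integral of dimension $(j+1)(d-1)$, and it is dense by \eqref{eq:est2}. Hence $Y_0^{j+1}$ is an irreducible, generically reduced local complete intersection, so it is integral. By \eqref{eq:dimO}, the orbit $O^{j+1}$ is open and dense. This also proves \eqref{eq:est} for $j+1$ and $e=0$.

It remains to check \eqref{eq:est} for $j+1$ and $e\geqslant1$. By \eqref{eq:est2}, only points over $O^j$ need to be considered. Such a point has $e(x)=1$ and $\kappa=0$, so it lies in the singular locus of an irreducible hyperplane section. By Lemma \ref{lem:hyp}, these points form a set of dimension at most
$$
j(d-1)+d-3=(j+1)(d-1)-2,
$$
as required. This completes the induction.

The morphism $Y\to\Af^m$ is proper, and $\CC^\times$ contracts $\Af^m$ to the origin. By semicontinuity all its fibres have dimension $m(d-1)$. So $Y$ is a local complete intersection with equidimensional fibres over a smooth base, and the morphism is flat.
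\end{proof}

\section{Fusion products}

\subsection{The main theorem}
Fix $\ba=(a_1\geqslant\cdots\geqslant a_m\geqslant0)$. Let $B^j$ be the preimage of $Y_0^j$ in $C_0$, so that
$$
C_0=B^0\supset B^1\supset\cdots\supset B^m=Y_0.
$$
By Theorem \ref{thm:int}, these schemes are integral, and $B^j$ is the Cartier divisor of $s_j$ in $B^{j-1}$.

\begin{lem}\label{lem:seq}
Let $0\leqslant j\leqslant m$ and $S\subset\{j+1,\ldots,m\}$. Then $H^i(B^j,L_{\ba-e_S})=0$ for $i>0$. For $j\geqslant1$ there is an exact sequence of $\g[t]$-modules
\begin{equation}\label{eq:seq}
0\to H^0(B^{j-1},L_{\ba-e_{S\cup\{j\}}})\xrightarrow{\,s_j\,}H^0(B^{j-1},L_{\ba-e_S})\to H^0(B^j,L_{\ba-e_S})\to0.
\end{equation}
\end{lem}

\begin{proof}
Each sequence $\ba-e_S$ is almost dominant, so the case $j=0$ is Lemma \ref{lem:van}. For $j\geqslant1$ both assertions follow by induction from the long exact sequence of the divisor $B^j\subset B^{j-1}$.
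\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be of type $A$, $B$, $C$, $F$ or $G$. The global module $M(\ba)$ for the weight $\theta$ is free over $R$. All fusion products of $V(a_1\theta),\ldots,V(a_m\theta)$, iterated or not, are isomorphic to one module $V(\ba)$. This module is the $\g[t]$-submodule of $\Vt(\ba)$ generated by the cyclic vector.
\end{thm}

\begin{proof}
Suppose first that $\g$ is not of type $G_2$. The family $Y$ is flat by Theorem \ref{thm:int}, and $H^i(Y_0,L_\ba)=0$ for $i>0$ by Lemma \ref{lem:seq}. So the direct image of $L_\ba$ is locally free and commutes with base change near the origin. By $\CC^\times$-equivariance this holds on all of $\Af^m$. Therefore
$$
N=\operatorname{Hom}_R\big(H^0(Y,L_\ba),R\big)
$$
is a graded free $R$-module with an $R$-linear action of $\g[t]$, and its fibre at the origin is $H^0(Y_0,L_\ba)^*$. Evaluation along the base section is an element $v\in N$ of degree zero.

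A section of $L_\ba$ on $Y_0$ which is annihilated by $U(\g[t])v$ vanishes to infinite order at the base point of the orbit $O^m$. It is then zero, since $Y_0$ is integral and $O^m$ is open in it. Hence $v$ generates the fibre of $N$ at the origin. By the graded Nakayama lemma, $N=R\cdot U(\g[t])v$.

Over the locus where the $z_i$ are distinct, $\Lambda_{j-1}$ coincides with $\Lambda_0$ near $z_j$, and $Q_{j-1}(z_j)$ is invertible. There $Y$ is the constant family $X^m$, the bundle $L_\ba$ is $\Oc(a_1)\boxtimes\cdots\boxtimes\Oc(a_m)$, and $G[t]$ acts on the $j$-th factor through evaluation at $z_j$. By the Borel--Weil theorem, after inverting all $z_i-z_k$ the module $N$ agrees with $R\otimes\bigotimes_jV(a_j\theta)$. Under this identification $v$ is a unit times the product of the highest weight vectors. Since $N$ is torsion free and generated by $v$, we obtain $N\cong M(\ba)$.

Thus $M(\ba)$ is free, and freeness does not depend on the order of the factors. Lemma \ref{lem:crit} now gives the second assertion, with
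\begin{equation}\label{eq:BW}
V(\ba)\cong H^0(Y_0,L_\ba)^*.
\end{equation}

The same argument applies to $\gt$ and $C$, using Lemma \ref{lem:van} and \eqref{eq:stab}. It recovers the known description (cf. \cite{Du})
\begin{equation}\label{eq:BWt}
\Vt(\ba)\cong H^0(C_0,L_\ba)^*.
\end{equation}
By \eqref{eq:seq} with $S=\emptyset$, the restriction map $H^0(C_0,L_\ba)\to H^0(Y_0,L_\ba)$ is onto. Its dual is an embedding $V(\ba)\to\Vt(\ba)$ which preserves the cyclic vector. This proves the last assertion.

Finally, let $\g$ be of type $G_2$. The group $G$ acts transitively on the quadric in $\PP(\CC^7)$. Hence $V(a\theta)$ is the restriction of the corresponding irreducible $\mathfrak{so}_7$-module, and $\mathfrak{so}_7=\g+\mathfrak p$, where $\mathfrak p$ is the stabilizer of the highest weight line. By the Poincar\'e--Birkhoff--Witt theorem,
$$
U(\mathfrak{so}_7[t])=U(\g[t])\,U(\mathfrak p[t]).
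$$
The algebra $\mathfrak p[t]$ acts on $v$ by elements of $R$. So the global modules for $\g$ and for $\mathfrak{so}_7$ coincide, and all assertions follow from type $B_3$.
\end{proof}

In the next two theorems type $G_2$ again follows from type $B_3$ by restriction.

\subsection{Surjections and Schur positivity}

\begin{thm}\label{thm:dom}
Let $\ba$ and $\bb$ be partitions of the same integer with at most $m$ parts, and suppose that $\bb$ dominates $\ba$. Then there is a surjection $V(\ba)\to V(\bb)$ of graded $\g[t]$-modules.
\end{thm}

\begin{proof}
The integers $c_j=\sum_{i\leqslant j}(b_i-a_i)$ are nonnegative. By \eqref{eq:delta}, the product $\prod_{j<m}\delta_j^{c_j}$ is an invariant section of $L_\ba\otimes L_\bb^{-1}$ of degree zero. It does not vanish at the base point, and $Y_0$ is integral. So multiplication by it embeds $H^0(Y_0,L_\bb)$ in $H^0(Y_0,L_\ba)$. Now dualize and use \eqref{eq:BW}.
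\end{proof}

In particular, the $\g$-module $\bigotimes_jV(a_j\theta)$ contains $\bigotimes_jV(b_j\theta)$. Thus Theorem \ref{thm:dom} is a graded form, for these weights, of the Schur positivity conjectured by V. Chari, G. Fourier and D. Sagaki \cite{CFS}. For multiples of a fundamental weight of $\mathfrak{sl}_n$ such surjections were obtained by K. Naoi \cite{N2}.

\subsection{Character formulas}
For a graded module $N=\bigoplus_kN_k$ put $\ch_qN=\sum_kq^k\ch N_k$, where all characters are taken with respect to $\g$.

\begin{thm}\label{thm:char}
For $a_1\geqslant\cdots\geqslant a_m\geqslant0$ we have
\begin{equation}\label{eq:char}
\ch_qV(\ba)=\sum_{S\subset\{1,\ldots,m\}}(-1)^{|S|}\,q^{\sum_{j\in S}(j-1)}\,\ch_q\Vt(\ba-e_S).
\end{equation}
\end{thm}

\begin{proof}
We first compute the degree of $s_j$. The form $t^{j-1}\varphi$ raises the degree in $t$ by $j-1$. At the base point the line $H_j^{-1}$ is spanned by $t^{-2(j-1)}w_0$, so our normalization raises all degrees in $H_j^{-1}$ by $2(j-1)$. Hence $s_j\colon H_j^{-1}\to\Oc$ lowers the normalized degree by $j-1$, and so does the transpose of the first map in \eqref{eq:seq}.

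Writing $\chi_j(S)=\ch_qH^0(B^j,L_{\ba-e_S})^*$, we obtain
$$
\chi_j(S)=\chi_{j-1}(S)-q^{j-1}\chi_{j-1}(S\cup\{j\})\qquad\text{for }S\subset\{j+1,\ldots,m\}.
$$
By \eqref{eq:BW}, $\chi_m(\emptyset)=\ch_qV(\ba)$. By Lemma \ref{lem:van} and \eqref{eq:BWt}, $\chi_0(S)=\ch_q\Vt(\ba-e_S)$ when all entries of $\ba-e_S$ are nonnegative. If some entry is $-1$, then $L_{(\ba-e_S)^+}$ is negative on the fibres of the last step of $C_0$, so $\chi_0(S)=0$. Iterating the recursion gives \eqref{eq:char}.
\end{proof}

The graded $\gt$-multiplicities of each module on the right of \eqref{eq:char} are given by the fermionic formula \cite{HKOTY,AK,DFK}. So \eqref{eq:char} determines $\ch_qV(\ba)$ explicitly. It also shows that this alternating sum has nonnegative graded multiplicities after restriction to $\g$.

\begin{rem}
As an example, take $\g=F_4$ and $\ba=(1,1)$, and denote irreducible modules by their dimensions. For $E_6$, the components of $\Vt(1,1)$ in degrees $0,1,2$ have dimensions $351,351,27$. They restrict to $\mathbf{324}+\mathbf{26}+\mathbf 1$, $\mathbf{273}+\mathbf{52}+\mathbf{26}$ and $\mathbf{26}+\mathbf1$. Formula \eqref{eq:char} subtracts $(1+q)(\mathbf{26}+\mathbf1)$ and adds $q\cdot\mathbf 1$, which gives
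$$
\ch_q\big(V(\theta)*V(\theta)\big)=\mathbf{324}+q\,(\mathbf{273}+\mathbf{52})+q^2\,(\mathbf{26}+\mathbf1).
$$
\end{rem}

\end{document}
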